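\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tO}{\widetilde O}
\newcommand{\heat}{(\partial_t-\partial_x^2)}

\title{A Diffusive Pump for Reaction Networks,\\ with a Counterexample to the Global Attractor Conjecture\\ in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the global attractor conjecture, recently proved for well-mixed mass-action systems, is false for reaction--diffusion systems on the whole space. We construct a closed, reversible, bimolecular, detailed-balanced system of deficiency zero with a bounded solution that starts from uniformly positive, almost periodic data and converges uniformly to a boundary equilibrium. All species but one diffuse at the same rate, and the remaining rate may be arbitrarily close to the common one. It follows that the conjecture holds on $\R^N$ for all complex-balanced systems with diffusion coefficients in a given set if and only if that set is a single point. It also follows that on bounded domains there is no persistence bound independent of the size of the domain. The construction uses a chemical clock to compress a dilute species repeatedly, and so drives it to extinction with a finite amount of fuel per unit volume.

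\medskip\noindent\emph{Key words:} global attractor conjecture; mass-action kinetics; reaction--diffusion system; detailed balance; persistence

\smallskip\noindent\emph{2020 Mathematics Subject Classification:} 35K57; 35B40; 80A30; 92C42; 92E20
\end{abstract}

\section{Introduction}

A closed chemical system is expected to run down to thermodynamic equilibrium. In reaction network theory this expectation is Horn's global attractor conjecture~\cite{Horn}: every positive trajectory of a complex-balanced mass-action system converges to the Birch point, the one positive equilibrium that the conservation laws allow. The decrease of free energy~\cite{HJ} leaves a single alternative, namely that some species die out. This alternative was excluded in special cases~\cite{Anderson,CNP,GMS2,Pantea}, and Gopalkrishnan, Miller, and Shiu~\cite{GMS} reduced the general case by projection to the behavior of networks in which every species is very scarce or very abundant. Proofs of the full conjecture for ordinary differential equations are now available in preprints of Craciun~\cite{Craciun} and OpenAI~\cite{OAI}; see also~\cite{OAI2}.

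In this paper we show that the alternative does occur when the reactor is unbounded and unstirred. For any two distinct diffusion coefficients we construct a mass-conserving, bimolecular, detailed-balanced system, and uniformly positive almost periodic initial data, such that the solution converges uniformly in space to a boundary equilibrium (Theorem~\ref{t:main}). With a single diffusion coefficient this cannot happen, so we obtain an exact criterion for the validity of the conjecture on $\R^N$ (Theorem~\ref{t:dichotomy}). The construction also shows that on bounded domains no lower bound for the concentrations is uniform in the size of the domain (Corollary~\ref{c:intervals}).

Most earlier work on the spatial problem concerns a fixed bounded domain. Desvillettes, Fellner, and Tang~\cite{DFT} and Fellner and Tang~\cite{FT} proved exponential convergence when there are no boundary equilibria. Convergence in the presence of boundary equilibria has been proved for various families of systems~\cite{CJPT,CMT,DFT}. On the whole space the free energy is infinite, and much less is known. Gallay and Slijep\v cevi\'c~\cite{GS} proved that bounded nonnegative solutions for $A\rightleftharpoons2B$ on the line approach the set of equilibria, with bounds that also hold on intervals of any length. They also explain why, for a general reversible reaction in one or two dimensions, bounded solutions are locally close to that set at most times. These results leave open whether a boundary equilibrium can attract uniformly positive data. We know of no earlier example in which this happens for a complex-balanced mass-action system with constant positive diffusion coefficients.

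The mechanism is as follows. When all of its species are dilute, a reversible reaction normally runs toward the side with more molecules. Thus a reaction $Y+mB\rightleftharpoons mP$ lowers the number of dilute molecules only where $B$ is much more concentrated than $P$, and the required contrast grows without bound as the species die out. We create this contrast by letting $B$ switch between a slow form and a fast form. A Brownian particle whose diffusivity is switched at the right places hits a small target with anomalously high probability. This effect goes back to Barenblatt and Sivashinskii~\cite{BS} and was studied for martingales in~\cite{AZ,GPZ}. Concentration caused by unequal diffusion also underlies the blow-up examples of Pierre and Schmitt~\cite{PS}. Our task is to make a closed detailed-balanced system do the switching by itself, infinitely often, on growing scales, and with finite fuel per unit length.

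Section~\ref{s:setting} states the main result, and Section~\ref{s:network} defines the network. Section~\ref{s:reduction} reduces its dynamics to a clock, a switch, and four equations that we call the pump. The central estimate is Proposition~\ref{p:pump}, from which the main result follows in Section~\ref{s:proof}. These sections use only the heat kernel and the comparison principle. Section~\ref{s:implications} gives the consequences for the conjecture.

\section{Mass-action systems on the whole space}\label{s:setting}

In this section we fix terminology and state the main result.

\begin{Definition}
A \emph{mass-action system} consists of a finite set $S$ of species and finitely many reactions $y\to y'$ between complexes $y,y'\in\mathbb Z_{\ge0}^S$, with rate constants $\kappa_{y\to y'}>0$. Its vector field is
\[
R(u)=\sum_{y\to y'}\kappa_{y\to y'}\,u^y\,(y'-y),
\]
and its \emph{stoichiometric subspace} $\mathcal H$ is spanned by the vectors $y'-y$. The system is
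\begin{enumerate}\itemsep=0pt
\item[1)] \emph{bimolecular} if each complex has at most two molecules;
\item[2)] \emph{conservative} if some positive vector is orthogonal to $\mathcal H$;
\item[3)] \emph{complex-balanced} if, at some positive state, the total rate of the reactions entering each complex equals that of the reactions leaving it;
\item[4)] \emph{detailed-balanced} if each reaction has a reverse and, at some positive state, every reaction has the same rate as its reverse.
\end{enumerate}
Its \emph{deficiency} is the number of complexes, minus the number of connected components of the reaction graph, minus $\dim\mathcal H$.
\end{Definition}

Detailed balance implies complex balance. For a complex-balanced system and a positive vector $v$, the polyhedron $(v+\mathcal H)\cap\R^S_{\ge0}$ contains exactly one positive zero of $R$, the \emph{Birch point} of $v$~\cite{HJ}. A nonnegative zero of $R$ with a vanishing coordinate is a \emph{boundary equilibrium}. Given diffusion coefficients $d_a>0$, we study
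\begin{equation}\label{e:RD}
\partial_tu_a=d_a\Delta u_a+R_a(u),\qquad a\in S,\quad x\in\R^N .
\end{equation}

\begin{Definition}
An initial datum $u^0$ is \emph{admissible} if it is a uniform limit of trigonometric polynomials and takes values in a compact subset of $\R^S_{>0}$. Such a datum has a spatial mean $\langle u^0\rangle$. A complex-balanced system with diffusion coefficients has the \emph{global attractor property on $\R^N$} if, for every admissible datum, the solution of~\eqref{e:RD} exists for all time and converges locally uniformly to the Birch point of $\langle u^0\rangle$.
\end{Definition}

\begin{Remark}\label{r:ap}
For constant data this property is Horn's conjecture. Almost periodicity serves to give the conserved quantities definite values. Almost periodic functions form a Banach algebra preserved by the heat semigroup, which sends each of them uniformly to its mean. Hence~\eqref{e:RD} has a unique local solution, which is nonnegative and almost periodic and continues as long as it stays bounded. Its mean stays in $\langle u^0\rangle+\mathcal H$.
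\end{Remark}

\begin{Theorem}\label{t:main}
Fix $D\in(0,1)$ and $N\ge1$. There is a bimolecular, conservative, detailed-balanced mass-action system of deficiency zero, with a distinguished species, that has the following property. Give the distinguished species the diffusion coefficient $D$ and all other species the coefficient $1$. Then there is a smooth admissible datum $u^0$ for which the solution of~\eqref{e:RD} exists for all time, is bounded, and converges uniformly on $\R^N$ to a boundary equilibrium in $\langle u^0\rangle+\mathcal H$.
\end{Theorem}

A solution on $\R$ is also a solution on $\R^N$ that depends on one coordinate. We therefore take $N=1$ in Sections~\ref{s:network}--\ref{s:proof}, and we write $D_1=D$ and $D_2=1$.

\section{The network}\label{s:network}

\subsection{Self-similar profiles}

The network depends on $D$ through two functions of one variable. For $\beta\ge0$ and $i=1,2$, put
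\[
\cL_i^\beta\varphi=\beta\varphi+\tfrac12\xi\varphi'+D_i\varphi''.
\]
If $s=T-t$ and $\xi=x/\sqrt s$, then
\begin{equation}\label{e:selfsim}
(\partial_t+D_i\partial_x^2)\big(s^{-\beta}\varphi(\xi)\big)=s^{-\beta-1}\cL_i^\beta\varphi(\xi).
\end{equation}
The exponent of ordinary diffusion is $\beta=1/2$. The gain from switching is that a smaller exponent is possible.

\begin{Definition}
A \emph{profile} is a smooth even function $\varphi\ge0$ that is positive exactly on a bounded interval $(-\xi_\varphi,\xi_\varphi)$, and such that $\cL_1^0\varphi$ and $\cL_2^0\varphi$ are positive at all points of this interval close enough to its ends.
\end{Definition}

\begin{Lemma}\label{l:profiles}
There are $\alpha\in(0,1/4)$, $\xi_0>0$, and profiles $\varphi,\psi$ with $\max(\xi_0,\xi_\psi)<\xi_\varphi$, such that for $\beta=\frac12-2\alpha$ and $\beta'=\frac12+\frac\alpha2$,
\begin{enumerate}\itemsep=0pt
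\item[$1)$] $\cL_1^\beta\varphi>0$ for $|\xi|\le\xi_0$, and $\cL_2^\beta\varphi>0$ for $\xi_0\le|\xi|<\xi_\varphi$;
\item[$2)$] $\cL_1^{\beta'}\psi>0$ for $|\xi|\le1$, and $\cL_2^{\beta'}\psi>0$ for $|\xi|<\xi_\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Gamma_d=e^{-\xi^2/4d}$. Then $\cL_i^{1/2}\Gamma_d=(D_i-d)\Gamma_d''$ and $\Gamma_d''=(\xi^2-2d)\Gamma_d/4d^2$. In particular, if $d<1$ then $\cL_2^0\Gamma_d>0$ for large $|\xi|$.

Take $d=(1+D)/2$ and $\varphi_0=\Gamma_D+\Gamma_d$. Then $\cL_1^{1/2}\varphi_0=(D-d)\Gamma_d''$ is positive for $\xi^2<2d$. Also $\cL_2^{1/2}\varphi_0=(1-D)\Gamma_D''+(1-d)\Gamma_d''$ is positive for $\xi^2\ge2d$, and hence for $|\xi|\ge\xi_0$ with some $\xi_0\in(0,\sqrt{2d})$. Since $\cL_2^0\varphi_0>0$ outside a compact set, both inequalities survive when $1/2$ is lowered to $\beta$, if $\alpha$ is small.

Next take $\psi_0=\Gamma_{d'}$, where $1/2<d'<1$ and $(1-d')/d'<\alpha$. Then $\cL_2^{\beta'}\psi_0=\frac\alpha2\psi_0+(1-d')\psi_0''$ is positive everywhere. For $|\xi|\le1$ we have $\psi_0''<0$, so $\cL_1^{\beta'}\psi_0>0$ there as well.

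It remains to truncate. Fix a smooth convex function $\Xi$ that vanishes on $(-\infty,1]$, has $\Xi'>0$ on $(1,\infty)$, has $\Xi''(v)/\Xi'(v)\to\infty$ as $v\downarrow1$, and equals $v-2$ for $v\ge3$. For $\varphi=\varepsilon\,\Xi(\varphi_0/\varepsilon)$,
\[
\cL_i^0\varphi=\Xi'(\varphi_0/\varepsilon)\,\cL_i^0\varphi_0+D_i\varepsilon^{-1}\Xi''(\varphi_0/\varepsilon)(\varphi_0')^2 .
\]
So $\varphi$ is a profile, and $\cL_2^0\varphi>0$ wherever $\varphi>0$ and $\cL_2^0\varphi_0>0$. On any fixed compact set, $\varphi=\varphi_0-2\varepsilon$ for small $\varepsilon$. This proves~1), and~2) follows in the same way. Truncating $\psi_0$ first, and then $\varphi_0$ with a smaller $\varepsilon$, gives $\xi_\psi<\xi_\varphi$.
\end{proof}

\subsection{An auxiliary network of high order}

\begin{Notation}\label{n:constants}
Put $m=\lceil17/\alpha\rceil$. Section~\ref{s:pump} provides a small constant $\eta\in(0,1/4)$ and a constant $C_0\ge1$, both depending only on $D$. Put $c_0=1/(16C_0)$. Choose a multiple $k\ge100m$ of $10$ so large that $4^{-13/k}\eta^{260/k}\ge1-c_0$, and set
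\[
p=k(k+1),\qquad \theta=\frac1p,\qquad \gamma=13\theta,\qquad \sigma=\frac{k\theta}2=\frac1{2k+2},\qquad b=\frac\sigma{10},\qquad \rho_j=\rho_j(t)=t^{-1+j\theta}.
\]
Let $M$ be the least perfect square with $M^{-b}\le\eta$. Then $4\le M\le4\eta^{-1/b}$, so
\begin{equation}\label{e:M}
M^{-\gamma}\ge1-c_0 .
\end{equation}
Put $j_1=8+k/10$ and $j_2=13m-14$, so that $\rho_{j_1}=t^{2b}\rho_8$ and $\rho_{j_2}=t^{-1+(m-1)\gamma-\theta}$.
\end{Notation}

\begin{Definition}\label{d:aux}
The \emph{auxiliary network} has \emph{dilute} species $E_1$, $E_2$, $X_j$ ($j\in\mathbb Z/4$), $G$, $B_1$, $B_2$, $Y$, $P$, and \emph{bulk} species $K$, $F$, and the wastes introduced below. We call $E_1$ and $E_2$ \emph{timers}, and write $\Theta_j$ for the complex $(k-j)E_1+jE_2$. The reactions are built from the following table, with the listed rate constant in both directions.
\begin{center}
\begin{tabular}{rlll}
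row & core reaction & timer complex & rate constant\\ \hline
1 & $0\rightleftharpoons0$ & $(k+1)E_1$ & $1/k$\\
2 & $0\rightleftharpoons0$ & $(k+2)E_2$ & $1/(k+1)$\\
3 & $X_j\rightleftharpoons X_j+X_{j+1}$\quad($j\in\mathbb Z/4$) & $\Theta_2$ & $1$\\
4 & $X_j\rightleftharpoons0$\quad($j\in\mathbb Z/4$) & $\Theta_0$ & $1-6\theta-4/k$\\
5 & $X_j+X_{j+2}\rightleftharpoons0$\quad($j=0,1$) & $4E_1$ & $1$\\
6 & $0\rightleftharpoons G$ & $(2k-4)E_1$ & $1$\\
7 & $G\rightleftharpoons2G$ & $\Theta_{j_1}$ & $1$\\
8 & $K+G\rightleftharpoons K$ & $\Theta_{j_1}$ & $2$\\
9 & $2K+G\rightleftharpoons2K+2G$ & $\Theta_{j_1}$ & $1$\\
10 & $X_0+G\rightleftharpoons X_0$ & $4E_1$ & $\xi_0^2$\\
11 & $X_2+G\rightleftharpoons X_2+2G$ & $4E_1$ & $\xi_0^2$\\
12 & $2G\rightleftharpoons G$ & $4E_1$ & $1$\\ \hline
13 & $Y\rightleftharpoons P$,\quad $B_1\rightleftharpoons P$,\quad $B_2\rightleftharpoons P$ & $\Theta_0$ & $1$\\
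14 & $B_1+G+F\rightleftharpoons B_2+G+W$ & $4E_1$ & $1$\\
15 & $B_2+F\rightleftharpoons B_1+W'$ & $\Theta_4$ & $1$\\
16 & $Y+mB_i\rightleftharpoons mP+W_i$\quad($i=1,2$) & $\Theta_{j_2}$ & $1$
\end{tabular}
\end{center}
In every row, add the timer complex to both sides. In rows 1--12, the \emph{control reactions}, then alter the right side as follows: delete one timer molecule ($E_2$ in row~2 and $E_1$ otherwise), and add $p$ molecules of $P$ and one molecule of a new species that occurs in no other reaction. These new species, together with $W,W',W_1,W_2$, are the \emph{wastes}.
\end{Definition}

\begin{Remark}
The species play the following roles. The timers decay like powers of $t$, and the monomial of $\Theta_j$ is close to $\rho_j$. Since $P$ is dilute and $p$ is large, the control reactions are practically irreversible. The $X_j$ form a clock, in which a signed quantity is stored as a difference of two concentrations, as in~\cite{OK}. The catalyst $K$ carries a spatial pattern. The switch $G$ compares the pattern with the clock, and rows 14 and 15 spend the fuel $F$ to turn $B$ into its fast form $B_2$ or its slow form $B_1$ accordingly. Row~16 removes a dilute molecule where $B$ has been compressed, and row~13 recycles the product. The reactant $Y$ keeps $P$ from accumulating at the places of compression, where it would drive row~16 backward.
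\end{Remark}

\subsection{The bimolecular network and its initial data}

We now split each reaction into elementary steps. This device is classical; see~\cite{Wilhelm}. We will need it to remain accurate for infinite time.

\begin{Definition}\label{d:net}
Let $r$ be a reaction $y\rightleftharpoons y'$ of the auxiliary network, with rate constant $\kappa_r$. Each side has at least four molecules, of which at least three are timers. List the molecules of $y$ as $a_1,\dots,a_q$ in such a way that $a_1$, $a_2$, and $a_q$ are timers. Put $I_1=a_1$, and introduce new species $I_2,\dots,I_{q-1}$, called \emph{intermediates}, with \emph{binding reactions}
\[
I_{j-1}+a_j\rightleftharpoons I_j\qquad(2\le j\le q-1)
\]
of forward constant $1/40$ and backward constant $1$. We say that $I_j$ \emph{contains} $a_1,\dots,a_j$. Do the same for $y'$, with primed letters. Replace $r$ by these two chains and the \emph{central reaction}
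\[
I_{q-1}+a_q\rightleftharpoons I'_{q'-1}+a'_{q'}
\]
with forward constant $40^{q-2}\kappa_r$ and backward constant $40^{q'-2}\kappa_r$. Doing this for every $r$, with separate intermediates, defines the system $\mathcal N$. The species of the auxiliary network are called \emph{primary}. The species $B_1$ has diffusion coefficient $D$, and all others have coefficient $1$.
\end{Definition}

\begin{Lemma}\label{l:structure}
The system $\mathcal N$ is bimolecular, conservative, detailed-balanced, and of deficiency zero. Every state at which the dilute species and the intermediates vanish is an equilibrium.
\end{Lemma}

\begin{proof}
It is bimolecular by definition. Give the timers mass $p+3$, and give mass $1$ to all other primary species except the wastes of control reactions. Each control reaction is then balanced by giving its waste a mass between $2$ and $5$. Give each intermediate the total mass that it contains. This proves that $\mathcal N$ is conservative.

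The reaction vectors of the auxiliary network, one for each reversible pair, are linearly independent. Indeed, each reaction outside row~13 has its own waste, and the three vectors of row~13 are independent. The linear map that replaces each intermediate by its contents sends the central vectors of $\mathcal N$ to these vectors and kills the binding vectors. The binding vectors are independent by triangularity. So the reaction vectors of $\mathcal N$ are independent. It follows that the deficiency is zero, and that the equations for detailed balance, which are linear in the logarithms of the concentrations, are solvable. Finally, every complex of $\mathcal N$ includes a timer or an intermediate.
\end{proof}

We use the same letter for a species and its concentration. For a chain as above, put $\Pi_j=40^{1-j}a_1\cdots a_j$. Assign to each primary species $a$ a \emph{size} $\bar a(t)$ by
\[
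\bar E_1=t^{-1/k},\quad \bar E_2=t^{-1/(k+1)},\quad \bar X_j=t^{4/k}\rho_6,\quad \bar G=t^{4/k}\rho_8,\quad \bar P=\bar Y=t^{-\gamma},\quad \bar B_i=t^{4\theta-\gamma},
\]
and $\bar a=1$ for bulk species. Both timers have size at most $t^{-2\sigma}$.

\begin{Definition}\label{d:data}
The system is autonomous, so we may call the initial time $t_0$. It is a large number, chosen after all other constants. Put $t_n=M^nt_0$ and
\begin{equation}\label{e:omega}
\omega(x,t)=\sum_{n\ge1}t_n^{-b}\,e^{1-t/t_n}\cos\big(x/\sqrt{t_n}\big).
\end{equation}
This function solves the heat equation and satisfies $|\omega|\le Ct^{-b}$. At time $t_0$ set
\[
E_i=\bar E_i,\quad X_0=2\bar X_0,\quad X_j=\bar X_j\ (j\ne0),\quad G=\bar G,\quad B_1=B_2=Y=P=t_0^{-\gamma},\quad F=1 .
\]
Set every waste equal to $1/t_0$ and every intermediate $I_j$ equal to $\Pi_j$. Finally, choose $K(x,t_0)>0$ so that the total amount of $K$, free or contained in intermediates, is $1+\omega(x,t_0)$.
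\end{Definition}

The last condition reads $(1+\varepsilon_1)K+\varepsilon_2K^2=1+\omega$, with small positive constants $\varepsilon_1,\varepsilon_2$. So the datum is a smooth function of $\omega(\cdot,t_0)$, it is admissible, and $|\partial_xK(x,t_0)|\le Ct_0^{-1/2}$.

\section{Reduction to a clock, a switch, and a pump}\label{s:reduction}

Let $[t_0,t^*)$ be the largest interval on which the solution exists and satisfies
\begin{equation}\label{e:boot}
a\le\bar a\log t\ \text{ for dilute }a,\qquad a\le2\ \text{ for bulk }a .
\end{equation}
All estimates below are made on this interval. In Section~\ref{s:proof} they will improve~\eqref{e:boot} and show that $t^*=\infty$.

\begin{Notation}
Positive constants $c$, $C$, and those in $O(\cdot)$, do not depend on $t_0$, $t^*$, $x$, or $t$. The symbol $\tO$ allows in addition a fixed power of $\log t$. The symbol $o(1)$ denotes a quantity that tends to zero as $t_0\to\infty$, uniformly in $x$ and in $t\in[t_0,t^*)$. We always take $t_0$ large enough.
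\end{Notation}

\subsection{Elimination of the intermediates}

For an auxiliary reaction $r\colon y\rightleftharpoons y'$, let $J_r$ be the net rate of its central reaction. Let $\bar J_r=\max(\bar u^y,\bar u^{y'})$, where $\bar u$ is the vector of sizes. For control reactions $\bar u^{y'}\le\bar P^{\,p}=t^{-13}$. The table therefore gives
\begin{equation}\label{e:Jbar}
\bar J_r\le
\begin{cases}
t^{-1}\bar E_i&\text{in row }i=1,2,\\
\rho_6\bar X_0&\text{in rows 3--5},\\
t^{2b}\rho_8\bar G&\text{in rows 6--12},\\
\rho_8\bar B_1=t^{-1-\theta}&\text{in rows 13--15},\\
t^{-1-\gamma+4m\theta}&\text{in row 16}.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{e:slow}
\bar J_r\le t^{-2\sigma}\bar a\quad\text{for every species $a$ that occurs in $r$}.
\end{equation}

\begin{Lemma}\label{l:reduction}
Every intermediate is $\tO(t^{-2\sigma})$. For each primary species $a$ there is a nonnegative function $\hat a=a+\tO(t^{-\sigma}\bar a)$ such that
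\begin{equation}\label{e:totals}
(\partial_t-d_a\partial_x^2)\hat a=\sum_r(y_a'-y_a)J_r,\qquad J_r=\kappa_r\big(\hat u^y-\hat u^{y'}\big)+\tO(t^{-\sigma}\bar J_r),
\end{equation}
except that the equation for $\hat B_1$ has an extra term $O(t^{-1-\sigma}\bar B_1)$. For $a\ne B_1$, the function $\hat a$ is the total amount of $a$, free or contained in intermediates.
\end{Lemma}

\begin{proof}
Fix $r$ and consider its left chain. The right chain is treated in the same way, with $-J_r$ in place of $J_r$. Put $\nu_j=a_j/40$, and let $\nu_j^+(t)\le1/20$ be the upper bound for $\nu_j$ given by~\eqref{e:boot}. Put $\Pi_j^+=40\nu_1^+\cdots\nu_j^+$, so that $\Pi_j\le\Pi_j^+$. Let $J^+$ be $\bar J_r$ times a power of $\log t$, large enough that $\Pi_q^+\le J^+$ for both chains. For $v=(v_2,\dots,v_{q-1})$ define
\[
(\cM v)_j=\heat v_j+(1+\nu_{j+1})v_j-\nu_jv_{j-1}-v_{j+1},
\]
where $v_1=v_q=0$ and the term $\nu_qv_{q-1}$ is omitted. The equations of the intermediates say that $(\cM I)_j$ equals $\Pi_2$ for $j=2$, equals $-J_r$ for $j=q-1$, and vanishes otherwise.

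The operator $\cM$ is cooperative, so it obeys the comparison principle. Let $w$ be either $1$ or $t^{-\sigma}$ times a power of $\log t$. Both $v_j=4^jw\Pi_j^+$ and $v_j=4^{-j}J^+$ satisfy $\nu_jv_{j-1}+v_{j+1}\le(\frac14+\frac15)v_j$ and $\partial_tv_j=O(v_j/t)$. Hence they satisfy $\cM v\ge v/2$. It follows that
\begin{equation}\label{e:chain}
\text{a bound $A_1w\Pi_j^++A_2J^+$ for $|(\cM v)_j|$ and $|v_j(t_0)|$ gives $|v_j|\le C(A_1w\Pi_j^++A_2J^+)$,}
\end{equation}
for any constants $A_1,A_2\ge0$.

Let $A_2$ be the supremum of $|J_r|/J^+$ up to some time before $t^*$. By~\eqref{e:chain}, $I_j\le C(\Pi_j^++A_2J^+)$ in both chains. Since $a_q$ and $a'_{q'}$ are timers, this gives $|J_r|\le(C+o(1)A_2)J^+$. So $A_2\le C$, and
\[
|J_r|\le CJ^+,\qquad I_j+\nu_jI_{j-1}\le C(\Pi_j^++J^+).
\]
Since $a_1$ and $a_2$ are timers,~\eqref{e:slow} shows that the last bound is $\tO(t^{-2\sigma}\bar a)$ for every species $a$ contained in $I_j$. Thus every primary species satisfies $(\partial_t-d_a\partial_x^2)a=\tO(t^{-2\sigma}\bar a)$.

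We now use the heat kernel estimate
\[
\|\partial_xv(t)\|_\infty\le Cs^{-1/2}\|v(t-s)\|_\infty+Cs^{1/2}\sup_{[t-s,t]}\|(\partial_t-d\,\partial_x^2)v\|_\infty .
\]
If $t-s<t_0$, we start at $t_0$ and replace the first term by $\|\partial_xv(t_0)\|_\infty$. With $s=t^{2\sigma}$ we get $\partial_xa=\tO(t^{-\sigma}\bar a)$. With $s=1$ we get $\partial_xI_j=\tO(t^{-2\sigma}\bar a)$ whenever $I_j$ contains $a$.

Convolve each $a$ in $x$ with a fixed smooth probability density of compact support, and let $\Pi_j^\flat$ be the product $\Pi_j$ formed from these convolutions. Each convolution differs from $a$ by $\tO(t^{-\sigma}\bar a)$, and its derivatives $\partial_x$, $\partial_x^2$, $\partial_t$ are also $\tO(t^{-\sigma}\bar a)$. Since $\nu_j\Pi_{j-1}=\Pi_j$, we obtain
\[
\big(\cM(I-\Pi^\flat)\big)_j=\tO(t^{-\sigma}\Pi_j^+)+O(J^+).
\]
By~\eqref{e:chain}, $I_{q-1}=\Pi_{q-1}+\tO(t^{-\sigma}\Pi_{q-1}^+)+O(J^+)$. Multiplying by the timer $a_q$, and doing the same on the right, gives $J_r=\kappa_r(u^y-u^{y'})+\tO(t^{-\sigma}\bar J_r)$.

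Binding reactions do not change total amounts. So for $a\ne B_1$ the total amount $\hat a$ satisfies the first equation in~\eqref{e:totals}. Let $B^\circ$ be the amount of $B_1$ contained in intermediates. The total $B_1+B^\circ$ satisfies that equation with the extra term $(1-D)\partial_x^2B^\circ$. Solve $(\partial_t-D\partial_x^2)v=(1-D)\partial_x^2B^\circ$ with $v(t_0)=0$. The bounds on $I_j$ and $\partial_xI_j$ give
\[
|v|\le\int_{t_0}^t\tO\big(s^{-2\sigma}\bar B_1(s)\big)\min\big\{(t-s)^{-1/2},(t-s)^{-1}\big\}\,ds=\tO(t^{-2\sigma}\bar B_1).
\]
Then $\hat B_1=B_1+B^\circ-v+t^{-\sigma}\bar B_1$ has the required properties. Replacing $u$ by $\hat u$ in the formula for $J_r$ costs only another $\tO(t^{-\sigma}\bar J_r)$.
\end{proof}

\subsection{The reduced equations}

From now on we drop the hats, so that the name of a primary species denotes the function $\hat a$. Put
\[
x_j=X_j/\bar X_j,\qquad Z=x_0+ix_1-x_2-ix_3,\qquad \Phi(t)=\int_{t_0}^t\rho_2,\qquad \zeta=e^{-i\Phi}Z,\qquad g=t^{-4/k}G .
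\]

\begin{Lemma}\label{l:control}
The following hold.
\begin{enumerate}\itemsep=0pt
\item[$1.$] $E_i=\bar E_i\big(1+\tO(t^{-\sigma})\big)$ for $i=1,2$.
\item[$2.$] $K=1+\omega$, $F=1+o(1)$, and every waste is $o(1)$.
\item[$3.$] $x_j\le3$ and $\zeta=1+o(1)$. Moreover, for $t\le t'\le2t$,
\[
|\zeta(x,t)-\zeta(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)t^{-1/2}.
\]
\item[$4.$] $t^{-2}\le g\le C\rho_8$, and
\begin{equation}\label{e:g}
\heat g=g(f-g)+(1+o(1))t^{-2},\qquad f=t^{2b}\rho_8\,\omega^2-\xi_0^2\rho_6\operatorname{Re}Z-\frac4{kt}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{e:Jbar} and~\eqref{e:totals}, $\heat E_1=-E_1^{k+1}/k+\tO(t^{-1-\sigma}\bar E_1)$. For $w=t^{-\sigma}\log^Ct$, the functions $v=\bar E_1(1\pm w)$ satisfy
\[
v'+v^{k+1}/k=\pm(1-\sigma+o(1))\,w\bar E_1/t .
\]
For large $C$ they are therefore upper and lower barriers. The argument for $E_2$ is the same. This proves part~1. We may now replace the timers by their sizes in every $J_r$, without changing the form of the error.

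The species $K$ is a catalyst, so it solves the heat equation and equals $1+\omega$. Each of $F$, $W$, $W'$, the wastes of the control reactions, and the sum $W_1+W_2+Y$ satisfies
\begin{equation}\label{e:bulk}
\heat v=\tO(t^{-1-\theta}).
\end{equation}
The integral of the right side over $[t_0,\infty)$ is $o(1)$, which proves part~2.

The rate constant of row~4 is the decay exponent of $\bar X_j$. So rows 3--5 give
\[
\heat x_j=\rho_2x_{j-1}-\rho_6x_jx_{j+2}+\tO(t^{-\sigma}\rho_6).
\]
The quadratic terms cancel in $Z$, and the linear terms add up to $i\rho_2Z$. Hence $\heat\zeta=O(t^{-1-\sigma/2})$. The initial value of $\zeta$ is a constant $1+o(1)$. Duhamel's formula gives $\zeta=1+o(1)$ and $|\partial_x\zeta|\le Ct^{-1/2}$, and then the stated modulus of continuity in time. In particular $x_{j+2}\ge x_j-2$, so $\heat x_j<0$ wherever $x_j\ge3$. This proves part~3.

Rows 6--12 give~\eqref{e:g}. Here rows 7--9 combine into $(K-1)^2=\omega^2$, and the error is $\tO(t^{2b-\sigma}\rho_8^2)=o(t^{-2})$. Since $|f|\le C\rho_8$, the function $t^{-2}$ is a lower barrier and a large multiple of $\rho_8$ is an upper barrier.
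\end{proof}

\begin{Definition}
Put $U=B_1+B_2+Y+P$ and
\[
\lambda_1=gF+\rho_4W',\qquad \lambda_2=gW+\rho_4F,\qquad H_i=\rho_{j_2}YB_i^m,\qquad H=H_1+H_2 .
\]
The symbol $\doteq$ denotes equality up to $O(t^{-1-\gamma-\theta/2})$.
\end{Definition}

\begin{Lemma}\label{l:pumpeq}
For $i=1,2$,
\begin{align}
(\partial_t-D_i\partial_x^2)B_i&\doteq-\lambda_iB_i+\lambda_{3-i}B_{3-i}+(P-B_i)/t-mH_i,\label{e:B}\\
\heat Y&\doteq(P-Y)/t-H,\label{e:Y}\\
\heat P&\doteq(U-4P)/t+mH.\label{e:P}
\end{align}
Consequently,
\begin{equation}\label{e:U}
\partial_tU\doteq\partial_x^2(DB_1+B_2+Y+P)-H .
\end{equation}
\end{Lemma}

\begin{proof}
These are the equations~\eqref{e:totals} with three kinds of terms omitted. The backward rates in row~16 are $\tO(\rho_{j_2}\bar P^m)=\tO(t^{-1-\gamma-\theta})$. The control reactions change $P$ at rate $\tO(t^{-1-2\sigma})$. The errors of Lemma~\ref{l:reduction} are $\tO(t^{-1-\gamma+4m\theta-\sigma})$. All three are small enough, because $\sigma\ge50m\theta$.
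\end{proof}

\section{The pump}\label{s:pump}

The goal of this section is to show that a fixed fraction of $U$ is removed near each time $t_n$. Fix $n\ge1$ with $(1+\eta)t_n<t^*$, and write $\tau=t_n$. Fix a zero $x_*$ of $\cos(x/\sqrt\tau)$, and put
\[
\Lambda=\big\{|x-x_*|\le\tfrac\pi2\sqrt\tau\big\},\qquad \Lambda^+=\big\{|x-x_*|\le3\sqrt\tau\big\}.
\]
We call $[\tau,(1+\eta)\tau]$ the \emph{window}. \emph{In this section the constants $c$, $C$, and those in $O(\cdot)$ depend only on $D$.} Those in $O(\eta)$ and $O(\sqrt\eta)$ are also independent of $\eta$, which will be fixed in terms of $D$. The constants of Section~\ref{s:reduction} may depend on $k$, but they enter only through $o(\cdot)$ terms. This justifies the order of choices in Notation~\ref{n:constants}.

\subsection{The switching rates}

\begin{Notation}
Put
\[
\ell^2=\tau^{1-2\theta},\quad s_0=\tau^{1-3\theta},\quad s_1=\eta\ell^2,\quad s_2=\ell^2/\eta,\quad s_3=\eta\tau/4,\quad A=\tau^{-2+8\theta},\quad \lambda=\tau^{-1+4\theta}.
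\]
Thus $\rho_2(\tau)=\ell^{-2}$, $\rho_4(\tau)=\lambda$, $\rho_6(\tau)=A\ell^2$, and $As_0/\lambda=\lambda s_0=\tau^\theta$.
\end{Notation}

During the window the $n$th term dominates~\eqref{e:omega}. More precisely, as a function of $\tilde x=x/\sqrt\tau$, we have $\tau^b\omega=\cos\tilde x+O(\eta)$ in $C^2$. Indeed, for $j\ge1$ the term with index $n+j$ contributes $O(M^{-jb})=O(\eta^j)$, and the term with index $n-j$ contributes $O(M^{2j}e^{-M^j})=O(\eta^j)$. By the implicit function theorem and the heat equation, $\omega$ vanishes on a curve $x=z(t)$ with $z(t)=x_*+O(\eta)\sqrt\tau$ and $|z'|\le\tau^{-1/2}$. Taylor's formula gives, for $|x-z(t)|\le\sqrt\tau$,
\begin{equation}\label{e:pattern}
t^{2b}\rho_8\,\omega^2=A\,(x-z(t))^2\Big(1+O(\eta)+O\big(|x-z(t)|/\sqrt\tau\big)\Big).
\end{equation}

\begin{Definition}
A \emph{stroke} is a time $T\in[(1+\eta/2)\tau,(1+\eta)\tau]$ at which $Z(z(T),T)$ lies on the positive imaginary axis. Given a stroke $T$, we use the coordinates
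\[
s=T-t,\qquad \xi=(x-z(T))/\sqrt s .
\]
\end{Definition}

We have $\arg\zeta=o(1)$, and $\Phi'=(1+O(\eta))\ell^{-2}$ in the window. So every interval of length $10\ell^2$ in the second half of the window contains a stroke. For small $\eta$, all points with $|\xi|\le\xi_\varphi+1$ and $0<s\le2s_3$ satisfy $|x-x_*|\le\sqrt\tau/2$.

\begin{Lemma}\label{l:switch}
Fix $\delta\in(0,1)$, depending only on $D$. If $\eta$ is small enough, then the following hold for every stroke and all $|\xi|\le\xi_\varphi$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $s\in[s_0,s_1]$ and $\xi^2\ge\xi_0^2+\delta$, or if $s\in[s_2,s_3]$ and $|\xi|\ge1$, then $\lambda_1\ge\delta As/8$ and $\lambda_2=o(As)$.
\item[$2.$] If $s\in[s_0,s_1]$ and $\xi^2\le\xi_0^2-\delta$, then $\lambda_1=o(\lambda)$ and $\lambda_2\ge\lambda/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first compute $f$ for $|\xi|\le\xi_\varphi+1$ and $s_0\le s\le2s_3$. Since $|z(t)-z(T)|\le s/\sqrt\tau\le\sqrt{\eta s}$, the expression~\eqref{e:pattern} equals $As(\xi^2+O(\sqrt\eta))$. The term $4/(kt)$ is $o(As)$. For $s\ge s_2$ we have $\rho_6|Z|\le2A\ell^2\le2\eta As$. For $s\le2s_1$, Lemma~\ref{l:control}.3 gives
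\[
Z(x,t)=e^{-i(\Phi(T)-\Phi(t))}Z(z(T),T)+o(s/\ell^2),
\]
because $\sqrt{s/\tau}\le\tau^{-\theta/2}s/\ell^2$. Hence $\operatorname{Re}Z=(1+O(\eta))s/\ell^2$ in this range. Altogether,
\[
f=\begin{cases}As\big(\xi^2-\xi_0^2+O(\sqrt\eta)\big)&\text{if }s_0\le s\le2s_1,\\[2pt] As\big(\xi^2+O(\sqrt\eta)\big)&\text{if }s_2\le s\le2s_3.\end{cases}
\]

Fix a point $(x,t)$ as in the statement. Put $r^2=\eta s$, and consider the cylinder of points $(x',t')$ with $|x'-x|\le r$ and $t-r^2\le t'\le t$. On it $\xi$ varies by $O(\sqrt\eta)$. So for small $\eta$ we have on the cylinder $f_-\le f\le f_+$ in case~1, with $f_-=\delta As/2$ and $f_+=CAs$. In case~2 we have $f\le f_+$ with $f_+=0$.

The function
\[
f_++\frac2\tau+\frac1{t'-t+r^2}+\frac{24r^2}{(r^2-(x'-x)^2)^2}
\]
is a supersolution of~\eqref{e:g} on the cylinder. Indeed, the square of the second term exceeds the source in~\eqref{e:g}, the third term $v$ satisfies $\partial_{t'}v=-v^2$, and the fourth satisfies $\partial_{x'}^2v\le v^2$. The function is infinite on the parabolic boundary, so $g(x,t)\le f_++C/s$. This bound is $O(As)$ in case~1 and $o(\lambda)$ in case~2.

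In case~1 we have $f_-r^2\ge c\tau^{2\theta}$. Therefore
\[
v=\min\Big\{(2\tau)^{-2}e^{f_-(t'-t+r^2)/4},\ \frac{f_-}2\Big\}\cos\frac{\pi(x'-x)}{2r}
\]
satisfies $(\partial_{t'}-\partial_{x'}^2)v\le f_-v/2\le v(f-v)$. It lies below $g$ on the parabolic boundary, by Lemma~\ref{l:control}.4. So $g(x,t)\ge v(x,t)=\delta As/4$. Both claims now follow from $F=1+o(1)$, $W+W'=o(1)$, and $\lambda=o(As)$.
\end{proof}

\subsection{Compression}

We express the compression of $B$ through a subsolution of the adjoint of~\eqref{e:B}. The gain over ordinary diffusion is the factor $\tau^{-\alpha\theta}$ in part~4 below.

\begin{Lemma}\label{l:test}
For every stroke there are nonnegative functions $\Psi_1,\Psi_2$, defined for $s_0\le s\le s_3$ and supported in $|\xi|\le\xi_\varphi$, with the following properties. They are smooth except at $s=s_2$ and $s=s_1$, where they jump upward as $t$ increases, and
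\begin{enumerate}\itemsep=0pt
\item[$1)$] $(\partial_t+D_i\partial_x^2)\Psi_i+\lambda_i(\Psi_{3-i}-\Psi_i)\ge0$;
\item[$2)$] $\Psi_i\le C(\tau/s)^{2/3}$;
\item[$3)$] $\int_{s_3/2}^{s_3}\int\Psi_2\,dx\,ds\ge c\tau^{3/2}$;
\item[$4)$] $\Psi_i\le C\tau^{-\alpha\theta}(\tau/s_0)^{1/2}$ for $s\le2s_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:profiles} and the definition of a profile, the set of points of $(-\xi_\varphi,\xi_\varphi)$ where $\cL_1^\beta\varphi\le0$ is a compact subset of $\{\xi_0<|\xi|<\xi_\varphi\}$. The corresponding set for $\cL_2^\beta\varphi$ is a compact subset of $\{|\xi|<\xi_0\}$. The set of points of $(-\xi_\psi,\xi_\psi)$ where $\cL_1^{\beta'}\psi\le0$ is a compact subset of $\{1<|\xi|<\xi_\psi\}$. Hence there are $\delta\in(0,1)$ and smooth functions $\chi_0,\chi_1,\chi_2\ge0$, compactly supported in
\[
\{1<|\xi|<\xi_\psi\},\qquad\{\xi_0^2+\delta<\xi^2<\xi_\varphi^2\},\qquad\{\xi^2<\xi_0^2-\delta\}
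\]
respectively, such that
\begin{equation}\label{e:chi}
\cL_1^{\beta'}\psi+\tfrac\delta8\chi_0>0\ \text{ where }\psi>0,\qquad
\cL_1^\beta\varphi+\tfrac\delta8\chi_1>0\ \text{ and }\ \cL_2^\beta\varphi+\tfrac12\chi_2>0\ \text{ where }\varphi>0 .
\end{equation}
We now fix $\eta$, small enough for the preceding subsection with this $\delta$. Since $\psi$ is a profile, we can also fix $\beta''$ so large that $\cL_i^{\beta''}\psi\ge0$ for $i=1,2$. Define
\[
(\Psi_1,\Psi_2)=
\begin{cases}
\Big(\dfrac\tau s\Big)^{\beta'}\Big(\psi-\dfrac{\chi_0}{As^2},\ \psi\Big)&\text{if }s_2<s\le s_3,\\[10pt]
\Big(\dfrac\tau{s_2}\Big)^{\beta'}\Big(\dfrac{s_2}s\Big)^{\beta''}(\psi,\ \psi)&\text{if }s_1<s\le s_2,\\[10pt]
C_1\Big(\dfrac\tau{\ell^2}\Big)^{\beta'}\Big(\dfrac{\ell^2}s\Big)^{\beta}\Big(\varphi-\dfrac{\chi_1}{As^2},\ \varphi-\dfrac{\chi_2}{\lambda s}\Big)&\text{if }s_0\le s\le s_1 .
\end{cases}
\]
These functions are nonnegative, because $1/(As^2)$ and $1/(\lambda s)$ are $o(1)$. The jump at $s_2$ is upward. So is the jump at $s_1$ if $C_1$ is large, because $\varphi$ is bounded below on the support of $\psi$. Properties 2)--4) follow from $\beta<\beta'<2/3$ and $2\beta'+\beta=3/2-\alpha$.

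In the middle range, property~1) follows from~\eqref{e:selfsim}. In the range $s\le s_1$, the left sides of~1) are positive multiples of
\[
\cL_1^\beta\varphi+\lambda_1\Big(\frac{\chi_1}{As}-\frac{\chi_2}\lambda\Big)-\frac{\cL_1^{\beta+2}\chi_1}{As^2}
\qquad\text{and}\qquad
\cL_2^\beta\varphi+\lambda_2\Big(\frac{\chi_2}\lambda-\frac{\chi_1}{As}\Big)-\frac{\cL_2^{\beta+1}\chi_2}{\lambda s}.
\]
By Lemma~\ref{l:switch}, these are at least the last two expressions in~\eqref{e:chi}, up to $o(1)$ errors that vanish outside the supports of $\chi_1$ and $\chi_2$. On those supports the expressions in~\eqref{e:chi} are bounded below by a positive constant. So~1) holds. In the range $s>s_2$, the left sides are positive multiples of
\[
\cL_1^{\beta'}\psi+\frac{\lambda_1\chi_0}{As}-\frac{\cL_1^{\beta'+2}\chi_0}{As^2}\qquad\text{and}\qquad\cL_2^{\beta'}\psi-\frac{\lambda_2\chi_0}{As},
\]
and the same reasoning applies.
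\end{proof}

\subsection{Removal of a fixed fraction}

\begin{Proposition}\label{p:pump}
There is $C_0\ge1$, depending only on $D$, such that
\[
\int_\Lambda U(x,\tau/2)\,dx\le C_0\int_{\tau/2}^{(1+\eta)\tau}\!\!\int_{\Lambda^+}H\,dx\,dt+\frac{\tau^{1/2-\gamma}}{\log\tau}.
\]
\end{Proposition}

\begin{proof}
Write the left side as $\mu\sqrt\tau$, and put $h(t)=\int_{\Lambda^+}H\,dx$ and $\varepsilon=1/C_0$. If the inequality fails, then
\begin{equation}\label{e:contra}
\mu\ge\frac{\tau^{-\gamma}}{\log\tau},\qquad\int_{\tau/2}^{(1+\eta)\tau}h\,dt\le\varepsilon\mu\sqrt\tau .
\end{equation}
In particular, the errors in Lemma~\ref{l:pumpeq} are $o(\mu/\tau)$ on this time interval. We derive a contradiction when $\varepsilon$ is small in terms of $D$.

\emph{Step 1: a lower bound for $P$.} Take a smooth function $\vartheta(x,t)\in[0,1]$ that equals $1$ on $\Lambda\times\{\tau/2\}$, vanishes for $x\notin\Lambda^+$ and for $t\ge3\tau/4$, and has $|\partial_t\vartheta|+|\partial_x^2\vartheta|\le C/\tau$. Testing~\eqref{e:U} against $\vartheta$ gives
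\[
\mu\sqrt\tau\le\frac C\tau\int_{\tau/2}^{3\tau/4}\!\!\int_{\Lambda^+}U\,dx\,dt+(\varepsilon+o(1))\mu\sqrt\tau .
\]
So the double integral is at least $c\mu\tau^{3/2}$. By~\eqref{e:P}, $\heat(t^4P)\ge t^3U-o(\tau^3\mu)$. The heat kernel between points of $\Lambda^+$, with a time lag in $[\tau/4,\tau]$, is at least $c/\sqrt\tau$. Hence
\begin{equation}\label{e:Plow}
P\ge c\mu\quad\text{on $\Lambda^+$ throughout the window.}
\end{equation}

\emph{Step 2: choice of a time.} Select at least $c\tau^{2\theta}$ strokes that are $10\ell^2$ or more apart. Let $\mathcal T$ be the union of the intervals $[T-2s_0,T-s_0]$ over these strokes. Then $|\mathcal T|\ge cs_0\tau^{2\theta}=c\tau^{1-\theta}$. For every $t'$,
\[
\int_{\mathcal T}\Big(\frac\tau{|t-t'|}\Big)^{2/3}dt\le Cs_0\Big(\frac\tau{s_0}\Big)^{2/3}+Cs_0\sum_{1\le j\le\tau^{2\theta}}\Big(\frac\tau{j\ell^2}\Big)^{2/3}\le Cs_0\tau^{2\theta}\le C|\mathcal T| .
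\]
Put $V(t)=\int_\tau^t(\tau/(t-t'))^{2/3}h(t')\,dt'$. By Fubini's theorem and~\eqref{e:contra}, the mean of $V$ over $\mathcal T$ is at most $C\varepsilon\mu\sqrt\tau$. The mean of $h$ over $\mathcal T$ is at most $\mu\sqrt\tau/|\mathcal T|$. By Markov's inequality there is $t_\star\in\mathcal T$ with
\begin{equation}\label{e:tstar}
V(t_\star)\le C\varepsilon\mu\sqrt\tau,\qquad h(t_\star)\le C\mu\tau^{-1/2+\theta}.
\end{equation}
Let $T$ be the corresponding stroke, and let $\Lambda_\star$ be the interval $|\xi|\le\xi_\varphi$ at time $t_\star$. Its length is at most $C\sqrt{s_0}$.

\emph{Step 3: a lower bound for $Y$.} By~\eqref{e:Y} and~\eqref{e:Plow}, $\heat(tY)\ge c\mu-tH$ on $\Lambda^+$ in the window. Apply Duhamel's formula from time $\tau$ with the Dirichlet heat kernel of $\Lambda^+$. This kernel is at most $(t-t')^{-1/2}\le\tau^{-1/2}(\tau/(t-t'))^{2/3}$. Since $t_\star-\tau\ge\eta\tau/4$, and $\Lambda_\star$ lies within distance $\sqrt\tau$ of $x_*$, we obtain
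\[
Y(x,t_\star)\ge c\mu-C\tau^{-1/2}V(t_\star)\ge c\mu/2\qquad(x\in\Lambda_\star)
\]
for small $\varepsilon$.

\emph{Step 4: a lower bound for $B$.} Multiply~\eqref{e:B} by $t\Psi_i$, integrate, and add over $i$. Parts 1) and~2) of Lemma~\ref{l:test} give
\[
\frac d{dt}\,t\!\int(\Psi_1B_1+\Psi_2B_2)\,dx\ge\int\Psi_2P\,dx-C\tau\Big(\frac\tau s\Big)^{2/3}\Big(h(t)+o\big(\mu/\sqrt\tau\big)\Big),
\]
and the two jumps only increase the integral on the left. Integrate from $T-s_3$ to $t_\star$. Using $s\ge t_\star-t$, part~3), \eqref{e:Plow}, and~\eqref{e:tstar}, we get
\[
\int(\Psi_1B_1+\Psi_2B_2)(x,t_\star)\,dx\ge\big(c-C\varepsilon-o(1)\big)\mu\sqrt\tau .
\]
For small $\varepsilon$, part~4) now gives
\[
\int_{\Lambda_\star}(B_1+B_2)(x,t_\star)\,dx\ge c\,\mu\,\tau^{\alpha\theta}\sqrt{s_0}.
\]

\emph{Step 5: the contradiction.} Steps 3 and 4 and Jensen's inequality give
\[
h(t_\star)\ge c\,\rho_{j_2}(\tau)\,\mu^{m+1}\tau^{m\alpha\theta}\sqrt{s_0}.
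\]
By~\eqref{e:contra}, $\rho_{j_2}(\tau)\mu^m\ge\tau^{-1-14\theta}/\log^m\tau$. Since $m\alpha\ge17$ and $\sqrt{s_0}=\tau^{1/2-3\theta/2}$, it follows that
\[
h(t_\star)\ge c\,\mu\,\tau^{-1/2+3\theta/2}/\log^m\tau .
\]
For large $t_0$ this contradicts~\eqref{e:tstar}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Constants may again depend on $k$ and $M$. We first iterate Proposition~\ref{p:pump}.

\begin{Lemma}\label{l:mass}
For all $x$ and all $t\in[t_0,t^*)$,
\[
\int_{x-\sqrt t}^{x+\sqrt t}U(x',t)\,dx'\le Ct^{1/2-\gamma}.
\]
\end{Lemma}

\begin{proof}
Choose $L\ge10$ with $e^{M/L^2}\le1+2c_0$. Put $L_n=L\sqrt{t_n}$ and $w_n(x)=e^{-|x|/L_n}/(2L_n)$. Then $w_n''\le w_n/L_n^2$ as distributions. So~\eqref{e:U} and Gronwall's inequality give, for $t_n/2\le t\le t_{n+1}/2$ with $t<t^*$,
\begin{equation}\label{e:gronwall}
w_n*U(t)\le(1+2c_0)\,w_n*U(t_n/2)-\int_{t_n/2}^tw_n*H\,dt'+o(t_n^{-\gamma}).
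\end{equation}
In the same way, $w_1*U\le Ct_0^{-\gamma}$ up to time $t_1/2$.

Suppose that $t_{n+1}/2<t^*$. As $x_*$ varies, the intervals $\Lambda$ cover the line, and each point lies in at most two of the intervals $\Lambda^+$. Every translate of $w_n$ varies by a factor less than $2$ on each $\Lambda^+$. Summing Proposition~\ref{p:pump} with these weights gives
\[
w_n*U(t_n/2)\le4C_0\int_{t_n/2}^{t_{n+1}/2}w_n*H\,dt'+o(t_n^{-\gamma}).
\]
Since $1/(4C_0)=4c_0$, inequality~\eqref{e:gronwall} yields
\[
w_n*U(t_{n+1}/2)\le(1-2c_0)\,w_n*U(t_n/2)+o(t_n^{-\gamma}).
\]
Taking Fourier transforms shows that $w_{n+1}=M^{-1}w_n+(1-M^{-1})\,w_{n+1}*w_n$. Hence $\sup w_{n+1}*U\le\sup w_n*U$. By~\eqref{e:M}, the numbers $Q_n=t_n^\gamma\sup w_n*U(t_n/2)$ therefore satisfy
\[
Q_{n+1}\le\frac{1-2c_0}{1-c_0}\,Q_n+o(1).
\]
So they are bounded, and~\eqref{e:gronwall} gives the claim at the remaining times.
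\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:structure}, the system $\mathcal N$ has the required structure. Take the datum of Definition~\ref{d:data}. By Lemma~\ref{l:mass},
\[
\big\|e^{sD_i\partial_x^2}U(t)\big\|_\infty\le C(t/s)^{1/2}t^{-\gamma}\qquad(0<s\le t).
\]
The term $H$ cancels in the equation for $P+mY$, so $\heat(P+mY)\le CU/t+Ct^{-1-\gamma}$. Duhamel's formula from time $\max(t/2,t_0)$ gives
\[
P+mY\le Ct^{-\gamma}.
\]
Similarly, $(\partial_t-D_i\partial_x^2)B_i\le C\rho_8U+Ct^{-1-\gamma}$. Duhamel's formula from time $\max(t-1/\rho_8,t_0)$ gives
\[
B_i\le C(t\rho_8)^{1/2}t^{-\gamma}=C\bar B_i .
\]
Combine these bounds with Lemma~\ref{l:control}, and return from $\hat a$ to $a$ by Lemma~\ref{l:reduction}. We find that on $[t_0,t^*)$ every dilute species satisfies $a\le C\bar a$, every bulk species is at most $3/2$, and every intermediate is $\tO(t^{-2\sigma})$. For large $t_0$ this strictly improves~\eqref{e:boot} and excludes blow-up. Hence $t^*=\infty$. The solution is bounded, and the dilute species and the intermediates tend to zero uniformly.

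It remains to see that each bulk species converges uniformly to a constant. It suffices to prove this for the totals $\hat a$, which are almost periodic at each time. For $K=1+\omega$ it is clear. Let $v$ satisfy~\eqref{e:bulk}, and fix $\varepsilon>0$. If $t'$ is large, then $v(t)$ stays within $\varepsilon$ of $e^{(t-t')\partial_x^2}v(t')$ for all $t\ge t'$, and the latter converges uniformly to a constant. Since $\varepsilon$ is arbitrary, so does $v$. This covers all bulk species except $W_1$ and $W_2$. Because $Y\to0$, the sum $W_1+W_2$ also stays within $\varepsilon$ of its heat evolution. Each $W_i$ satisfies $\heat W_i\ge-Ct^{-1-\gamma}$, so it stays above its heat evolution minus $\varepsilon$. Hence each $W_i$ stays within $2\varepsilon$ of its heat evolution, and it converges too.

The limit is a boundary equilibrium by Lemma~\ref{l:structure}. It lies in $\langle u^0\rangle+\mathcal H$ by Remark~\ref{r:ap}.
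\end{proof}

\section{Implications for the global attractor conjecture}\label{s:implications}

Theorem~\ref{t:main} needs only two distinct diffusion coefficients. The next result shows that this hypothesis is sharp. Its positive half is a short deduction from~\cite{OAI}, and it is the only place where we use that preprint.

\begin{Theorem}\label{t:dichotomy}
Fix $N\ge1$ and a nonempty set $\mathcal D\subseteq\R_{>0}$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$1.$] Every complex-balanced system with diffusion coefficients in $\mathcal D$ has the global attractor property on $\R^N$.
\item[$2.$] Every bimolecular, conservative, detailed-balanced system of deficiency zero with diffusion coefficients in $\mathcal D$ has this property.
\item[$3.$] The set $\mathcal D$ is a single point.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly 1 implies 2. If $\mathcal D$ contains $d_1<d_2$, apply Theorem~\ref{t:main} with $D=d_1/d_2$ and rescale space by $\sqrt{d_2}$. So 2 implies 3.

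Now let $\mathcal D=\{d\}$. A complex-balanced system is weakly reversible, meaning that every reaction lies on a directed cycle. We use the following fact from~\cite[\S~3]{OAI}: for a weakly reversible mass-action system, every compact subset of $\R^S_{>0}$ lies in a compact convex polytope $\mathcal K\subset\R^S_{>0}$ that is forward invariant for $\dot u=R(u)$. (The statement there names one initial point. The polytope constructed there depends only on a small parameter $h$, and the proof shows that it contains every point with coordinates strictly between $h^a$ and $h^{-a}$, where $a>0$ is independent of $h$.)

Take $\mathcal K$ to contain the range of an admissible datum. Both the heat semigroup and the flow of $R$ preserve the functions with values in $\mathcal K$. By the Trotter product formula, so does~\eqref{e:RD}; compare~\cite{Weinberger}. In particular the solution is global. The projection of $u$ onto $\mathcal H^\perp$ solves the heat equation, so the distance from $u$ to $\langle u^0\rangle+\mathcal H$ tends to zero uniformly.

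Let $u^*$ be the Birch point, and let $\mathcal E(u)=\sum_a\big(u_a\log(u_a/u_a^*)-u_a+u_a^*\big)$. By~\cite{HJ}, $\nabla\mathcal E\cdot R<0$ at every point of $\mathcal K\cap(\langle u^0\rangle+\mathcal H)$ other than $u^*$. By compactness and the convexity of $\mathcal E$, for each $\varepsilon>0$ there is $\delta>0$ such that, at large times,
\[
(\partial_t-d\Delta)\mathcal E(u)\le\nabla\mathcal E(u)\cdot R(u)\le-\delta\qquad\text{wherever }\mathcal E(u)\ge\varepsilon .
\]
The maximum principle gives $\sup_x\mathcal E(u)\le\varepsilon$ eventually. So $u\to u^*$ uniformly, and 3 implies 1.
\end{proof}

Theorem~\ref{t:main} does not decide the conjecture on a fixed bounded domain. It does limit the estimates that can hold there.

\begin{Corollary}\label{c:intervals}
For the system of Theorem~\ref{t:main} there are a compact set $\mathcal K\subset\R^S_{>0}$ and constants $C,\gamma>0$ with the following property. For arbitrarily large $L$, there is a solution on $(0,L)$ with Neumann boundary conditions whose initial values lie in $\mathcal K$, and in which one species is everywhere at most $CL^{-2\gamma}$ at some later time.
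\end{Corollary}

\begin{proof}
Keep only the terms $n\le n_0$ in~\eqref{e:omega}, and put $L=\pi\sqrt{t_{n_0}}$. Since $M$ is a perfect square, the datum is even and $2L$-periodic. So the solution satisfies Neumann conditions on $(0,L)$. The range of the datum lies in a compact subset of $\R^S_{>0}$ independent of $n_0$. Up to time $t_{n_0}$, the proof of Theorem~\ref{t:main} uses Proposition~\ref{p:pump} only for $n<n_0$, so it applies with the same constants. It gives $P\le Ct_{n_0}^{-\gamma}$ at time $t_{n_0}$.
\end{proof}

\begin{Remark}
The example can be read in the language of~\cite{GMS}. Projecting away the bulk species leaves a reversible network with variable rates, and the boundary equilibrium becomes its origin. The projection loses detailed balance, because the fuel drives a cycle through rows 14 and 15. In a well-mixed reactor this does not lead to extinction. With two diffusion coefficients and unlimited space, the cycle can do the work of compression. By~\eqref{e:bulk} it uses only an $o(1)$ fraction of the fuel, so the drive never runs out. Since $\Phi(t)\to\infty$, Lemma~\ref{l:control} also shows that $X_0-X_2$ changes sign infinitely often at every point: the clock in this closed system never stops.
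\end{Remark}

The network $\mathcal N$ is very large, it depends on $D$, and its rate constants and initial data are specially chosen. In particular, the pattern $\omega$ provides sites of compression at regular intervals on every scale $\sqrt{t_n}$, whereas a random pattern would leave rare large regions without any. We leave open whether this matters.

\begin{Question}
Can a complex-balanced reaction--diffusion system on $\R^N$ converge to a boundary equilibrium from bounded, uniformly positive, stationary random data with a finite range of dependence?
\end{Question}

\end{document}
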